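\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,graphicx,tikz}
\usepackage[colorlinks=true]{hyperref}

\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\lft}{\mathrm{left}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Count}{\mathsf{Count}}
\newcommand{\ovrt}{\ominus}
\newcommand{\ohrz}{\mathbin{\rotatebox[origin=c]{90}{$\ovrt$}}}
\newcommand{\para}[1]{\paragraph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\title{Tight Bounds for Balancing\\ Two-Dimensional Straight-Line Programs}
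\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much a two-dimensional straight-line program (2D SLP) has to grow when it is turned into an equivalent one of small depth. For strings of size $N\times N$ and depth $\Oh(\log N)$, the worst-case growth factor was known to lie between $\Omega(N/\log^3N)$ and $\Oh(N)$ [Boneh, Gabory, Gawrychowski, G\'orkiewicz, CPM 2026].

We show that neither bound is tight: over every alphabet with at least two letters, the factor is $\Theta(N\log\log N/\log^2N)$. This is a consequence of a tight trade-off between size and depth. Reducing a 2D SLP of size $g$ to depth $d$ requires, in the worst case, size $\Theta(N\sqrt{g/d}\cdot\log g/\log N)$. The trade-off holds for all depths from $C\log N$ up to a small power of $N$ and all sizes from $Cd$ up to $N^{2-\epsilon}$, where $C$ is a constant. In particular, the previous upper bound $\Oh(g\cdot N)$ can be improved by a factor of more than $\sqrt g$. Our lower bound uses only binary strings as long as $g\le 2^{\sqrt{\log N}}$, and a larger alphabet beyond that point.
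\end{abstract}

\section{Introduction}

A straight-line program (SLP) is a context-free grammar that generates a single string. SLPs are a standard model in the study of algorithms on compressed data~\cite{Lohrey}. The running time of many such algorithms, starting with access to a given character, is governed by the depth of the grammar. It is therefore important to know the price of making the depth small.

In one dimension this is well understood. Rytter~\cite{Rytter} and Charikar et al.~\cite{Charikar} reduced the depth to $\Oh(\log N)$, where $N$ is the length of the string, while losing a logarithmic factor in size. Bille et al.~\cite{Bille} obtained logarithmic-time random access in linear space without balancing. Ganardi, Je\.z, and Lohrey~\cite{GJL} then proved that balancing costs only a constant factor. Recently, Duyster and Kociumaka~\cite{DK} determined the optimal time-space trade-off for random access in almost all parameter regimes.

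A 2D SLP derives a rectangular array of characters by horizontal and vertical concatenations. Such grammars still admit fast random access~\cite{DeKempa,BGGG}, but in other respects they behave differently. Berman et al.~\cite{Berman} showed that pattern matching becomes hard, and that a part of a highly compressible 2D string can be poorly compressible. Boneh, Gabory, Gawrychowski, and G\'orkiewicz~\cite{BGGG} showed that the balancing theorem fails as well. For every constant $c$, they constructed $N\times N$ strings for which depth $c\log N$ forces the size to grow by a factor of $\Omega(N/\log^3N)$, and they proved that a factor of $\Oh(N)$ is always enough. To our knowledge, these are the best previous bounds.

\para{The price of balancing.}
We close this gap. Let $\opt(T)$ be the smallest size of a 2D SLP deriving $T$, and let $\opt_d(T)$ be the smallest size of one that has depth at most $d$.

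\begin{theorem}\label{thm:ratio}
For every sufficiently large constant $c$ and every alphabet $\Sigma$ with $|\Sigma|\ge2$,
\[
\max_{T\in\Sigma^{N\times N}}\frac{\opt_{c\log N}(T)}{\opt(T)}=\Theta\left(\frac{N\log\log N}{\log^2N}\right).
\]
\end{theorem}

\para{Size versus depth.}
The maximum above is reached by strings with $\opt(T)=\Theta(\log N)$, so it says little about larger grammars. Our second result covers them too. Let $f(N,g,d)$ be the maximum of $\opt_d(T)$ over all $N\times N$ strings with $\opt(T)\le g$. Let $f_2(N,g,d)$ be the same maximum over binary strings.

\begin{theorem}\label{thm:tradeoff}
There is a constant $C$ such that the following holds for every fixed $\epsilon\in(0,1)$. If $C\log N\le d\le N^{\epsilon/100}$ and $Cd\le g\le N^{2-\epsilon}$, then
\[
f(N,g,d)=\Theta\left(N\sqrt{\frac gd}\cdot\frac{\log g}{\log N}\right)
\quad\text{and}\quad
f_2(N,g,d)=\Omega\left(N\sqrt{\frac gd}\cdot\frac{\min\{\log g,\sqrt{\log N}\}}{\log N}\right).
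\]
\end{theorem}

For example, a grammar of size $N$ can be balanced within size $\Oh(N^{3/2}/\sqrt{\log N})$, whereas the bound of~\cite{BGGG} gives only the trivial $\Oh(N^2)$. Since $f_2\le f$, the theorem also determines $f_2$ when $g\le2^{\sqrt{\log N}}$. For larger $g$ we determine $f_2$ only up to a factor of $\Oh(\sqrt{\log N})$.

\para{Techniques.}
The term $N\sqrt{g/d}$ is the total length of the cuts that have to be made in the expansions of the nonterminals. The term $\log g/\log N$ is the price of one unit of length.

For the upper bound, we pass through the 2D SLPs with holes of~\cite{BGGG}. We build one in which the holes can be removed by short cuts, using heavy paths and weighted search along them in the spirit of~\cite{Bille,GJL}. We then carry out the cuts cheaply with the help of two known tools: tabulation~\cite{FourRussians} and unwinding of a balanced grammar~\cite{BCPT}.

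The lower bound keeps the plan of~\cite{BGGG}. Their hard string consists of nested layers made of shifted copies of a counter, a gadget that goes back to~\cite{Berman}, and they show that a shallow grammar has to cut some layer. We add two ingredients. First, our counter stores $\Theta(\log g)$ bits per column, and we analyze several rows next to a cut instead of one. Second, we show that a constant fraction of all layers are cut, and that the costs of these cuts add up although the layers share their gadgets.

\section{Preliminaries}

\para{Notation.}
We write $[i\dd j]$ and $[i\dd j)$ for closed and half-open intervals of integers. Logarithms are binary, and $n=\lceil\log N\rceil$. We assume that $N$ is sufficiently large in terms of $\epsilon$.

\para{2D strings.}
A 2D string $S$ is an array of letters with $\h(S)$ rows and $\w(S)$ columns, numbered from $0$ starting at the top left. A substring is a rectangular subarray. By $A\ohrz B$ we denote $A$ placed to the left of $B$, and by $A\ovrt B$ we denote $A$ placed above $B$.

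\para{2D SLP.}
A 2D SLP is an acyclic grammar with a starting nonterminal, in which every nonterminal $X$ has one production. It is $X\to\sigma$ for a letter $\sigma$, or $X\to Y\ohrz Z$ with $\h(Y)=\h(Z)$, or $X\to Y\ovrt Z$ with $\w(Y)=\w(Z)$. The size is the total length of the right-hand sides, which is within a factor of two of the number of nonterminals. The depth is that of the derivation tree. Every node of this tree occupies a rectangle of the derived string, called its \emph{box}. A production at most doubles the largest area, so every 2D SLP for an $N\times N$ string has size at least $2\log N$.

We freely use three simple constructions. Concatenating $k$ nonterminals takes $\Oh(k)$ productions and adds $\Oh(\log k)$ to the depth. Repeating a nonterminal $k$ times takes $\Oh(\log k)$ productions. An all-zero rectangle with sides at most $N$ takes $\Oh(n)$ productions.

\begin{theorem}[{\cite[Theorem 1.2]{GJL}}]\label{thm:GJL}
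Every 1D SLP of size $s$ for a string of length $L$ has an equivalent 1D SLP of size $\Oh(s)$ and depth $\Oh(\log L)$.
\end{theorem}

\para{2D SLPs with holes.}
Following~\cite{BGGG}, a \emph{context} is a 2D string with one rectangle, its \emph{hole}, removed. Ordinary strings are called \emph{ground}. A 2D SLP with holes may have nonterminals that derive contexts, but its starting nonterminal is ground. It has three further kinds of productions:
\begin{itemize}
\item a bare hole of given dimensions;
\item a concatenation of a context and a ground nonterminal, in either order and direction;
\item a \emph{substitution} $X\to Y(Z)$, which fills the hole of $Y$ with $Z$ (ground or not).
\end{itemize}
In the derivation tree, a substitution node has children $Y$ and $Z$. The \emph{domain} of a node or nonterminal $X$ is its box without its hole, and $|X|$ is the number of cells in the domain. The domains of the children of a node partition the domain of that node.

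\para{Thickness.}
The \emph{horizontal thickness} of $X$ is $\w(X)$ minus the width of its hole, or just $\w(X)$ if $X$ is ground. The \emph{vertical thickness} is defined symmetrically, and $\tau(X)$ is the smaller of the two. We need three facts.
\begin{enumerate}
\item[(T1)] If a row meets the box of $X$, then the number of its cells in the domain of $X$ is at least the horizontal thickness. Equality holds for rows through the hole.
\item[(T2)] If $X\to Y(Z)$, then $\tau(Y)\le\tau(X)$.
\item[(T3)] $\tau(X)\le|X|/\sqrt{\h(X)\w(X)}$.
\end{enumerate}
The first two are immediate. For the third, (T1) gives $|X|\ge\tau(X)\h(X)$, and symmetrically $|X|\ge\tau(X)\w(X)$. The \emph{cost} of a 2D SLP with holes is the sum of $\tau(Y)$ over all its productions of the form $X\to Y(Z)$.

\section{Upper Bound for Balancing Two-Dimensional SLPs}

In this section we prove the following theorem, which holds over any alphabet.

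\begin{theorem}\label{thm:upper}
Let $\G$ be a 2D SLP of size at most $g$ deriving an $N\times N$ string.
\begin{enumerate}
\item[(a)] Fix $\epsilon\in(0,1)$. If $n\le d\le N^{\epsilon/100}$ and $d\le g\le N^{2-\epsilon}$, then there is an equivalent 2D SLP of depth $\Oh(d)$ and size $\Oh(N\sqrt{g/d}\cdot\log g/\log N)$. The constant in the depth bound does not depend on $\epsilon$.
\item[(b)] For every $g$, there is an equivalent 2D SLP of depth $\Oh(\log N)$ and size $\Oh(g\log^2N+N\sqrt{g\log N})$.
\end{enumerate}
\end{theorem}

There are three steps. We (i) build a shallow 2D SLP with holes of small cost, (ii) eliminate its thin substitutions by direct cutting, and (iii) eliminate the remaining ones while paying only $\Oh(\log g/\log N)$ per unit of thickness.

\para{Introducing holes.}
The first step is the following lemma.

\begin{lemma}\label{lem:holes}
For every $d\ge n$, there is a 2D SLP with holes $\H$ equivalent to $\G$ that has size $\Oh(gn)$, depth $\Oh(d)$, and cost $\Oh(N\sqrt{g/d})$.
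\end{lemma}

\begin{proof}
The \emph{scale} of a nonterminal $X$ of $\G$ is $\lfloor\log|X|\rfloor$. At most one of the two children of $X$ has the same scale as $X$, and we call it \emph{heavy}. Following heavy children from $X$ gives the \emph{heavy path} of $X$, and its length is the \emph{rank} of $X$. For a scale $j$, put
\[
x_j=j-\log(N^2d/g)\qquad\text{and}\qquad d_j=\lceil d/(1+|x_j|)^2\rceil .
\]
Then $\sum_jd_j=\Oh(d+n)=\Oh(d)$.

Fix a scale $j$. Choose a residue modulo $d_j$ that is taken by the ranks of at most $g/d_j$ nonterminals of this scale, and \emph{mark} these nonterminals. For a marked $U$ of rank at least $d_j$, let $\nxt(U)$ be the next marked nonterminal on its heavy path. Let $E_U$ be the context obtained from $U$ by removing this occurrence of $\nxt(U)$. We derive $E_U$ by copying the $d_j$ productions along the path and ending with a bare hole. This uses no substitution.

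For a marked $X$ and $\ell\in[0\dd j]$, let $X^{(\ell)}$ be the last marked nonterminal $V$ on the heavy path of $X$ with $\lfloor|V|/2^\ell\rfloor=\lfloor|X|/2^\ell\rfloor$. Thus $X^{(0)}=X$, and $X^{(j)}$ is the last marked nonterminal on the path. Let $F_{X,\ell}$ be $X$ with this occurrence of $X^{(\ell)}$ removed, so $|F_{X,\ell}|<2^\ell$. The context $F_{X,0}$ is a bare hole. If $X^{(\ell)}=X^{(\ell-1)}$, then $F_{X,\ell}$ is the same nonterminal as $F_{X,\ell-1}$. Otherwise, let $U=X^{(\ell-1)}$ and $V=\nxt(U)$. Now $|X|$ is in the upper half and $|V|$ is in the lower half of the same dyadic interval of length $2^\ell$, so $V^{(\ell-1)}=X^{(\ell)}$. We use the two substitutions
\begin{equation}\label{eq:level}
F_{X,\ell}\to F_{X,\ell-1}\bigl(E_U(F_{V,\ell-1})\bigr)
\end{equation}
and say that $F_{X,\ell}$ has \emph{type} $(j,\ell)$. Finally, if $X^{(j)}\ne X$, we replace the production of $X$ by $X\to F_{X,j}(X^{(j)})$ and say that $X$ has type $(j,j+1)$. We do this for all scales and delete the unreachable nonterminals. The resulting grammar $\H$ has size $\Oh(gn)$.

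To bound the depth, follow a path down from a nonterminal of $\G$ of scale $j$. Stop at the first nonterminal of $\G$ of a smaller scale $j'$, or at a leaf, in which case we set $j'=0$. Within $d_j$ steps we either stop or reach a nonterminal $X$ of type $(j,j+1)$. If we continue to $X^{(j)}$, we stop after at most $d_j$ further steps. Otherwise we descend in $F_{X,j}$. Unless we first end at a bare hole, we enter some $E_U$ through a production~\eqref{eq:level} of type $(j,\ell)$, after $\Oh(j-\ell+1)$ steps. We then stop within $d_j$ steps, and $j'<\ell$ because $|E_U|<2^\ell$. In all cases we have made $\Oh(d_j+j-j')$ steps. Summing along a root-to-leaf path gives depth $\Oh(d)$.

To bound the cost, fix a type $(j,\ell)$. There are at most $g/d_j$ nonterminals of this type, each with fewer than $2^\ell$ cells. No root-to-leaf path contains two of them, so their occurrences have disjoint domains and they have at most $N^2$ cells in total. Each of them accounts for at most two substitutions $Y(Z)$, in which $Y$ lies inside its domain and has a box of area at least $2^j$. By (T3), the type contributes at most
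\[
2\cdot2^{-j/2}\min\{2^\ell g/d_j,\;N^2\}\;\le\;2N\sqrt{g/d}\cdot(1+|x_j|)^2\,2^{-x_j/2}\min\{2^{x_j+\ell-j},1\}.
\]
The sum of the last minimum over $\ell\le j+1$ is $\Oh(2^{x_j})$ if $x_j\le0$, and $\Oh(1+x_j)$ otherwise. Hence the cost is $\Oh(N\sqrt{g/d})\cdot\sum_j(1+|x_j|)^32^{-|x_j|/2}=\Oh(N\sqrt{g/d})$.
\end{proof}

\para{Removing holes by cutting.}
Consider a production $X\to Y(Z)$. We describe the case in which $\tau(Y)$ is the horizontal thickness of $Y$; in the other case, rows and columns exchange their roles throughout. Divide the domain of $Y$ into four rectangles. The rectangle $P_1$ consists of all rows above the hole, $P_4$ consists of all rows below it, and $P_2,P_3$ are the remaining parts to its left and right. Given nonterminals for them, we replace the substitution by
\[
X\to P_1\ovrt(P_2\ohrz Z\ohrz P_3)\ovrt P_4 ,
\]
omitting empty rectangles.

To derive $P_i$, traverse the derivation tree of $Y$ from the root. If the box of a node lies inside $P_i$, reuse its nonterminal, and if it is disjoint from $P_i$, discard it. Any other visited node is \emph{split}: we recurse on its children and concatenate the results. This works provided that no split node has a substitution as its production. It adds one production per split node, and the depth of $P_i$ is at most that of $Y$.

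Call the first and the last row of the hole the \emph{guide rows}. Each has exactly $\tau(Y)$ cells in the domain of $Y$. The box of every split node meets a guide row. Indeed, a visited box either contains the hole or avoids it. In the latter case, it can meet two of the rectangles only by crossing the lower side of $P_1$ or the upper side of $P_4$.

We eliminate substitutions in two passes, each of which handles children before their parents. A pass multiplies the depth by at most $4$. Let $\delta=\Theta(d)$, with $\delta\ge n$, bound all depths that occur during the passes.

\begin{lemma}\label{lem:first}
For any $W$, we can eliminate all substitutions $X\to Y(Z)$ of $\H$ with $\tau(Y)\le W$, adding $\Oh(\delta(1+\tau(Y)))$ productions for each of them.
\end{lemma}

\begin{proof}
By (T1), a split node has horizontal thickness at most $\tau(Y)\le W$. By (T2), a substitution at such a node has already been eliminated, so the traversal is well defined. Split nodes of the same depth have disjoint boxes, and each of them contains either the hole or one of the at most $2\tau(Y)$ domain cells in the guide rows.
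\end{proof}

Taking $d=n$ and $W=N$ removes all substitutions and proves Theorem~\ref{thm:upper}(b). For part (a), we take $W=\delta^5$ and call the resulting grammar $\H_1$. It has size $g_1=\Oh(g\delta^7)$, and all its substitutions have $\tau(Y)>W$. The assumptions of part (a) imply
\begin{equation}\label{eq:afford}
\delta=\Oh(N^{\epsilon/100})\qquad\text{and}\qquad gN^{0.4\epsilon}+N/n=\Oh\bigl(N\sqrt{g/d}/n\bigr),
\end{equation}
so we can afford $\Oh(gN^{0.4\epsilon}+N/n)$ auxiliary productions. In particular, we can afford $g_1$.

\para{Atoms.}
An \emph{atom} is a ground nonterminal of $\H_1$ with height or width at most $W$. By (T2), atoms are derived without substitutions. A \emph{fragment} is a substring of the expansion of an atom. The next lemma shows that fragments are cheap.

\begin{lemma}\label{lem:fragments}
There are a number $m\le n$ with $m=\Omega(\log N/\log g)$ and a set of $\Oh(gN^{0.4\epsilon}+N/n)$ auxiliary productions with the following property. Any fragment $F$ of an atom $A$ can be derived with depth $\Oh(n)$ by adding
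\begin{enumerate}
\item no productions if $\h(A),\w(A)\le W^2$,
\item $\Oh(n+\w(F)/m)$ productions if $\w(A)\le W$,
\item $\Oh(n+\h(F)/m)$ productions if $\h(A)\le W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item concerns $\Oh(g_1W^6)=\Oh(g\delta^{37})$ fragments. We derive all of them in advance, each from its two halves. The other two items are symmetric, so consider the atoms of width at most $W$. As in~\cite[Section 3]{BGGG}, introduce a nonterminal for each column of each such atom. It is a column of a child or a concatenation of columns of the two children. This gives a 1D SLP of size $\Oh(g_1W)=\Oh(g\delta^{12})$ for the concatenation $S$ of all these columns, and $\log|S|=\Oh(n)$.

Suppose first that $g>N^{1/200}$, and set $m=1$. Balance the 1D SLP by Theorem~\ref{thm:GJL}, and let $k=\lfloor\epsilon n/10\rfloor$. Expand every nonterminal by $k$ levels into at most $2^k$ symbols. Derive every contiguous part of each resulting sequence from its two halves. This takes $\Oh(g\delta^{12}4^k)=\Oh(gN^{0.4\epsilon})$ productions and keeps the depth $\Oh(n)$. A substring of $S$ consists of its two end letters and the subtrees hanging between the two root-to-leaf paths to these letters. For each path and each group of $k$ levels, these subtrees form one of the prepared parts. Hence every column of $F$ is a concatenation of $\Oh(1/\epsilon)$ prepared nonterminals, and $F$ takes $\Oh(\w(F))$ productions.

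Now suppose that $g\le N^{1/200}$, and recall that $\delta=\Oh(g)$. Let $s=g_1W^3n=\Oh(g^{24})$. A string with a 1D SLP of size $r$ has at most $ri$ distinct substrings of length $i$, as each of length $i\ge2$ crosses the boundary in some production~\cite{Charikar}. So $S$ has $\Oh(g_1Ws^2)\le g^{62}$ distinct substrings of length at most $s$. We derive each of them, as a column, from its two halves. Let $m=\lfloor\log N/(124\log g)\rfloor\ge1$. We also derive every horizontal concatenation of at most $m$ such columns of equal height, by appending one column to a shorter one. There are at most $2\sqrt N$ such concatenations. Now any fragment of height at most $s$ and width $w$ takes $\Oh(1+w/m)$ productions.

For every atom of width at most $W$ and every interval of its columns, cut the corresponding fragment at all multiples of $s$. Derive each slice of height $s$, and build a balanced binary tree over these slices. In total this takes $\Oh(g_1\cdot W^2\cdot(N/s)\cdot W)=\Oh(N/n)$ productions. Any fragment $F$ is then a vertical concatenation of $\Oh(n)$ tree nodes and at most two fragments of height at most $s$. All depths are $\Oh(n)$.
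\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
In the second pass we eliminate all remaining substitutions of $\H_1$. We treat atoms as leaves, and when a leaf is split, we replace it by the appropriate fragment, which is again a leaf. At the end we derive all fragments by Lemma~\ref{lem:fragments}. The result is an ordinary 2D SLP of depth $\Oh(\delta+n)=\Oh(d)$.

Consider the moment at which we handle $X\to Y(Z)$, and let $\ell=\tau(Y)>W$. The current derivation tree of $Y$ contains no substitutions.

\begin{claim}
A guide row meets at most $2\delta+1$ fragments of any one atom occurrence, and $\Oh(\delta^3\ell/W)$ leaves of the current tree of $Y$ in total.
\end{claim}

\begin{proof}
Look at the derivation tree of $Y$ in $\H_1$, truncated at the atoms. The current leaves arise from these atoms by cutting each atom along at most two lines per substitution node above it. This proves the first bound. It remains to show that the guide row meets $\Oh(\delta^2\ell/W)$ atoms of this tree.

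Call a node \emph{rich} if its domain contains more than $W$ cells of the guide row. The root is rich. Nodes of the same depth have disjoint domains, so there are $\Oh(\delta\ell/W)$ rich nodes. Let $v$ be a node that is not rich but whose domain meets the row. By (T1), $\tau(v)\le W$. Hence $v$ is an atom or, by (T2), a concatenation of a context and a ground nonterminal. The same holds for every descendant of $v$ whose domain meets the row, and the contexts among these descendants form a path. Thus the subtree of $v$ has $\Oh(\delta)$ atoms that meet the row. Every rich node has at most two children, so the claim follows.
\end{proof}

Every split node has a descendant leaf that meets a guide row, so there are $\Oh(\delta^4\ell/W)$ split nodes. Every split leaf yields at most four new fragments. The additive terms $\Oh(n)$ of Lemma~\ref{lem:fragments} therefore also sum to $\Oh(\delta^4\ell/W)$. The remaining terms depend on the atom.
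\begin{itemize}
\item Split leaves have total width at most $2\ell$, so atoms of width at most $W$ contribute $\Oh(\ell/m)$.
\item At most $2\ell/W^2$ atoms of width more than $W^2$ meet the guide rows. Each gives $\Oh(\delta)$ new fragments of height at most $W$, so they contribute $\Oh(\delta\ell/W)$.
\item All other atoms have both sides at most $W^2$ and contribute nothing.
\end{itemize}
As $W=\delta^5$ and $m\le\delta$, the substitution is eliminated with $\Oh(\ell/m)$ productions. Neither pass creates substitutions or changes the thickness of a nonterminal. By Lemma~\ref{lem:holes}, the second pass therefore adds $\Oh(N\sqrt{g/d}/m)$ productions in total. Together with~\eqref{eq:afford}, this proves the theorem.
\end{proof}

\section{Lower Bound for Balancing Two-Dimensional SLPs}

We now show that Theorem~\ref{thm:upper}(a) cannot be improved.

\begin{theorem}\label{thm:lower}
Fix $\epsilon\in(0,1)$, and let $d\ge n$, $g\ge9d$, and $gd\le N^{2-\epsilon}$. There is a binary $N\times N$ string $T$ with $\opt(T)=\Oh(g)$ and
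\[
\opt_d(T)=\Omega\left(N\sqrt{g/d}\cdot\min\{\log g,\sqrt{\log N}\}/\log N\right).
\]
Over an alphabet of at most $g$ letters, the minimum can be replaced by $\log g$. The implied constants are absolute.
\end{theorem}

We first build blocks that are expensive to cut. We then arrange them into $\Theta(g/d)$ staircases of $\Theta(d)$ layers each, so that a grammar of depth $d$ has to cut the blocks at many different rows.

\para{Parameters.}
Let $K$ be the smallest multiple of $n$ with $K\ge8d$, so $K\le9d$, and let $k=\lfloor\sqrt{g/K}\rfloor$. Let $\Delta$ be the largest power of two with $k(K+1)\Delta\le N$, and let $H=\Delta/2$. Then
\[
g/4\le k^2K\le g\qquad\text{and}\qquad H=\Theta(N/\sqrt{gd})=\Omega(N^{\epsilon/2}).
\]
The alphabet is $[0\dd2^\beta)$, and we use one of two settings:
\begin{enumerate}
\item[(I)] $\beta=1$, and $t$ is the largest power of two with $t\le\min\{\log g,\sqrt n\}$;
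\item[(II)] $\beta=\lfloor\log g\rfloor$ and $t=1$. This setting is used only if $g\ge n^2$.
\end{enumerate}
In both settings $2\le t\beta\le\log g$ and $t=\Oh(n/(t\beta))$. We will prove the bound $\Omega(N\sqrt{g/d}\cdot t\beta/n)$. Setting (I) then gives the first statement of the theorem, and also the second if $g<n^2$. Setting (II) gives the second statement for $g\ge n^2$.

Put $u=2t$, and let $J$ be the largest power of two with $J\le\min\{g,N^{\epsilon/10}\}$. Note that $J\ge n\ge16u$.

\para{A narrow counter.}
A \emph{digit} is a number in $[0\dd2^{t\beta})$, written as a column of $t$ letters. Let $p=2^{t\beta}-1$ and $Z=H/t$. Let $Z_i=\min\{2^{(t\beta-1)i},Z\}$, and let $r=\Oh(n/(t\beta))$ be the first index with $Z_r=Z$.

\begin{definition}
The string $\Count$ has $H$ rows, grouped into $Z$ \emph{lines} of $t$ rows each, and $r+1$ columns. Column $0$ has a $1$ in the first row of every line and $0$'s elsewhere. For $i\in[1\dd r]$ and $z\in[0\dd Z)$, column $i$ of line $z$ contains the digit $(z\bmod Z_i)\bmod p$.
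\end{definition}

\begin{lemma}\label{lem:count}
The string $\Count$ has a 2D SLP of size $\Oh(g)$. The content of any $u$ consecutive rows of $\Count$ determines their position.
\end{lemma}

\begin{proof}
All digits can be derived with $\Oh(2^{t\beta})=\Oh(g)$ productions by sharing prefixes. Let $\pi$ be the column consisting of the digits $0,1,\dots,p-1$. All its prefixes take $\Oh(p)$ more productions. The first $2^a$ digits of $\pi\pi\cdots$ consist of $\lfloor2^a/p\rfloor$ copies of $\pi$ and a prefix of $\pi$. Increasing $a$ by one doubles the number of copies and possibly adds one, so these columns take $\Oh(n)$ productions for all $a\le\log Z$ together. Now start from column $0$ of a single line. For $i=1,\dots,r$, repeat the current string $Z_i/Z_{i-1}$ times vertically and append the column formed by the first $Z_i$ digits of $\pi\pi\cdots$. This derives $\Count$ with $\Oh(n)$ more productions.

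Any $u$ consecutive rows contain a complete line $z$, which can be located using column $0$. Suppose that we know $z\bmod Z_{i-1}$. We have $z\bmod Z_i=(z\bmod Z_{i-1})+xZ_{i-1}$ for some $0\le x<Z_i/Z_{i-1}\le p$. Since $p$ is odd and $Z_{i-1}$ is a power of two, the $i$-th digit determines $x$. Starting from $Z_0=1$, we recover $z$.
\end{proof}

\para{Blocks.}
We need many distinguishable copies of the counter. Let $D=\min\{2^{t\beta},\lfloor g/n\rfloor\}\ge2$. For $\iota\in[0\dd3g)$, obtain $\Count_\iota$ from $\Count$ by appending $\lceil\log_D(3g)\rceil$ columns that spell $\iota$ in base $D$ in every line, one digit per column. The number of these columns is $\Oh(n/(t\beta))$. This is clear if $D=2^{t\beta}$. Otherwise the number is $\Oh(1)$ for $g\ge n^2$, and it is $\Oh(\log n)$ for $g<n^2$, where setting (I) applies.

\begin{definition}
For $s\in[0\dd3g)$, let $\rho(s)\in[0\dd u)$ be the number obtained by reversing the $\log u$ bits of $s\bmod u$. \emph{Strand} $s$ has $H+u$ rows and is obtained by concatenating horizontally
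\begin{enumerate}
\item a column filled with a temporary letter $\$$,
\item $\log u$ constant columns that spell $s\bmod u$ in binary,
\item $\Count_{\lfloor s/u\rfloor}$, with $\rho(s)$ zero rows above it and $u-\rho(s)$ zero rows below it.
\end{enumerate}
In every row, we then replace $\$$ by $110$ and every other letter $\sigma$ by $\sigma00$. Finally, we pad on the right with zeros to width $\omega$, where $\omega=\Theta(n/(t\beta))$ is a power of two with $\omega\ge\max\{u,n/(t\beta)\}$.

For $b\in[0\dd\lceil2g/J\rceil)$, \emph{block} $b$ is the horizontal concatenation of the strands $bJ,\dots,(b+1)J-1$.
\end{definition}

All blocks together take $\Oh(g)$ productions. Indeed, the $D$ columns that repeat a single digit take $\Oh(Dn)=\Oh(g)$ productions, and all strings $\Count_\iota$ take $\Oh(g)$ more by sharing prefixes. The constant columns and the zero paddings take $\Oh(n+u\log u)=\Oh(n)$. After that, each strand takes $\Oh(1)$ productions, and the replacement of letters takes $\Oh(2^\beta)$ in total.

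The shifts $\rho(s)$ follow the bit-reversal (van der Corput) order. Their purpose is to make every sufficiently large substring unique, whatever its shape. Let $A=4u\omega$. A \emph{window} is a substring of a block that has at least $A$ cells and at most $u$ rows, all of them in $[u\dd H)$.

\begin{lemma}\label{lem:window}
The content of a window determines its block and its position in that block.
\end{lemma}

\begin{proof}
Let the window have $a$ rows, and let $a'$ be the largest power of two with $a'\le a$. Its width is more than $2(u/a')\omega$, so it spans at least $2u/a'-1$ complete strands. In any row, the pattern $11$ occurs exactly at the beginnings of strands. We can therefore locate these strands and read their numbers modulo $u$.

Take $u/a'$ consecutive ones among them, starting with a number divisible by $u/a'$. They have the same value $\iota=\lfloor s/u\rfloor$. Their shifts are $\rho_0,\rho_0+a',\dots,\rho_0+u-a'$ in a known order, for a known $\rho_0<a'$. Hence the last $a'$ rows of the window reveal $u$ consecutive rows of $\Count_\iota$. These determine $\iota$, and so the numbers of the strands. By Lemma~\ref{lem:count}, they also determine the vertical position.
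\end{proof}

For $y\in[2u\dd H)$, the \emph{probe} at row $y$ of a block consists of its rows $y-u+1,\dots,y$. A 2D SLP \emph{exposes} this probe if, for some occurrence of the block in the derived string, some node of the derivation tree contains the probe in its box and has row $y$ as its last row. The next lemma takes the place of the argument about margins in~\cite{BGGG}.

\begin{lemma}\label{lem:probe}
A 2D SLP that exposes $e$ probes, where probes of the same block are pairwise disjoint, has at least $eJ/32$ nonterminals.
\end{lemma}

\begin{proof}
For each probe fix one occurrence $Q$ and a node $v$ that exposes it. Call a node in the subtree of $v$ \emph{large} if its box shares at least $A$ cells with $Q$. The node $v$ is large and leaves are not. Call a cell of $Q$ \emph{central} if $Q$ has at least $A$ columns on each side of it. Since $J\ge16u$, there are at least $uJ\omega/2$ central cells.

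For each central cell, let $x$ be the highest node below $v$ that contains it and is not large. Call the parent $x'$ of $x$ a \emph{witness}. A witness arises from fewer than $2A$ cells, so $Q$ has at least $uJ\omega/(4A)=J/16$ witnesses.

The box of $x$ does not extend beyond $Q$ horizontally, as otherwise it would share more than $A$ cells of one row with $Q$. The box of $x'$ has its left or its right side in the same column as that of $x$. Its last row is a row of $Q$, because $x'$ meets $Q$ and lies inside $v$. Thus a bottom corner of $x'$ lies in $Q$, and $x'\cap Q$ is a window situated in this corner. This window contains a central cell, so it either has the full width of $x'$ or has width more than $A$. Assign to $x'$ the pair consisting of its nonterminal and the choice of the corner (left or right).

Suppose that two witnesses, possibly of different probes, receive the same pair. Let their windows have dimensions $a_1\times b_1$ and $a_2\times b_2$, with $a_1\le a_2$. The two windows agree on the corner rectangle of dimensions $a_1\times\min\{b_1,b_2\}$. This rectangle has at least $A$ cells: either it is the whole first window, or $b_2<b_1$, in which case $b_2$ is not the full width and so $b_2>A$. By Lemma~\ref{lem:window}, the two corners are the same cell of the same block. The witnesses therefore belong to the same probe and have the same box, so they are the same node. Hence there are at least $eJ/16$ different pairs.
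\end{proof}

\para{Tiles and offsets.}
Let
\[
\Gamma=4J\omega/u,\qquad \mu=H/(32J\omega),\qquad R=\lceil n^{3/2}\rceil .
\]
The number $\mu$ is a power of two, and $\mu\ge2J$ by the choice of $J$. We have $\Gamma\ge4J$. We also have $\Gamma\ge R$: if $g\ge n^2$, then $J\ge n^2/2$, and otherwise $\Gamma\ge2n^2/t^2$ with $t\le2\log n$. By the prime number theorem, $[\Gamma\dd2\Gamma]$ contains at least $\Gamma/(2n)\ge J/n$ primes.

\begin{definition}
The \emph{tile} of a block and a prime $q\in[\Gamma\dd2\Gamma]$ has dimensions $\Delta\times(\Delta/64)$. It consists of $\mu$ copies of the block placed side by side, with copy $x\in[0\dd\mu)$ shifted down by $xqu$ rows. All other cells are zero.
\end{definition}

The definition is consistent, since $\mu J\omega=\Delta/64$ and every shift is less than $2\mu\Gamma u=H/4$. Given the block, a tile takes $\Oh(n)$ productions by the doubling used for $\mathsf{ShiftBin}$ in~\cite{BGGG}. Namely, if $B_i$ contains the first $2^i$ copies and $O_i$ is the zero rectangle of dimensions $2^iqu\times2^iJ\omega$, then $B_{i+1}=(B_i\ovrt O_i)\ohrz(O_i\ovrt B_i)$, and $O_{i+1}$ consists of four copies of $O_i$.

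We have only $\Oh(1)$ productions per layer, so $n$ layers must share one tile. The following lemma will prevent a grammar from cutting all of them in the same way.

\begin{lemma}\label{lem:offsets}
For every $q\ge R$ there are \emph{offsets} $o_{i,c}\in[0\dd R)$, for $i\in[1\dd n]$ and $c\in[1\dd16]$, with the following property. For every $I\subseteq[1\dd n]$ and all integers $(\lambda_i)_{i\in I}$, the numbers $\lambda_i-o_{i,c}$, with $i\in I$ and $c\in[1\dd16]$, take at least $|I|$ values modulo $q$.
\end{lemma}

\begin{proof}
Choose the offsets independently and uniformly. If the property fails for a set $I$ of size $a\ge1$, then there are a map $\psi\colon I\times[1\dd16]\to[1\dd a]$ and integers $\lambda_i,z_j$ such that $\lambda_i-o_{i,c}\equiv z_{\psi(i,c)}\pmod q$ for all $i,c$. Fix $I$ and $\psi$, and view the pairs $(i,c)$ as the $16a$ edges of a bipartite multigraph on $I$ and $[1\dd a]$. A spanning forest has fewer than $2a$ edges. If the congruences are solvable, then the offsets on the forest determine all other offsets modulo $q$. As $q\ge R$, they are solvable with probability at most $R^{-14a}\le n^{-21a}$. There are at most $n^{17a}$ choices of $I$ and $\psi$, and $\sum_{a\ge1}n^{-4a}<1$.
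\end{proof}

\para{Staircases.}
The string $T$ will contain $k^2$ staircases, each with layers $1,\dots,K$. Divide the layers of each staircase into \emph{runs} of $n$ consecutive layers. Assign to every run a block and a prime from $[\Gamma\dd2\Gamma]$, so that each block is used by at most $\lfloor J/n\rfloor$ runs and these runs have different primes. This is possible, because a block can serve at least $J/2$ layers and there are at most $g$ layers. Every run now has a tile. Applying Lemma~\ref{lem:offsets} to its prime gives sixteen offsets to each of its layers.

\begin{definition}[See Figure~\ref{fig:stairs}]
Let layer $i$ of a staircase have offsets $o_1,\dots,o_{16}$. Its \emph{wall} $V_i$ has dimensions $i\Delta\times\Delta$ and is the horizontal concatenation of $64$ \emph{tracks}, indexed by $\phi\in[0\dd3]$ and $c\in[1\dd16]$. From top to bottom, track $(\phi,c)$ consists of $\phi H/2+o_cu$ zero rows, $i-1$ copies of the tile, and zero rows up to height $i\Delta$.

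Let $S_0$ be the zero square of side $\Delta$, and let
\[
S_i=\begin{pmatrix}S_0&V_i^{\top}\\ V_i&S_{i-1}\end{pmatrix}.
\]
The \emph{staircase} is $S_K$, and its \emph{target} is the top left cell of the copy of $S_0$ in its bottom right corner. The string $T$ is a $k\times k$ grid of the staircases, padded with zeros to size $N\times N$.
\end{definition}

The tracks are well defined, since $o_cu\le Ru\le\Gamma u\le H/8$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\foreach \i in {1,...,5}{
  \draw[fill=black!20] ({-\i},-1) rectangle ({1-\i},{\i-1});
  \draw[fill=black!7] ({1-\i},{\i-1}) rectangle (1,\i);
  \draw ({-\i},{\i-1}) rectangle ({1-\i},\i);
  \node at ({0.5-\i},-0.6) {\small $V_{\i}$};
}
\draw (0,-1) rectangle (1,0);
\node at (0.55,-0.6) {\small $S_0$};
\fill (0.1,-0.1) circle (3pt);
\draw[very thick] (-4.15,-1.4) rectangle (1.5,4.5);
\draw[very thick,dashed] (-4.15,1.4) -- (1.5,1.4);
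\node at (2,3) {$v''$};
\node at (2,0) {$v'$};
\end{tikzpicture}
\caption{A staircase with five layers. The dot is the target. The thick rectangle is a node $v$ with children $v'$ and $v''$. The step from $v$ to $v'$ skips layer $4$ from above, and the last row of $v''$ passes through the wall $V_4$.}
\label{fig:stairs}
\end{figure}

\begin{lemma}
We have $\opt(T)=\Oh(g)$.
\end{lemma}

\begin{proof}
The blocks take $\Oh(g)$ productions. For each of the at most $g/n$ runs, the tile and the stacks of tiles for $n$ consecutive values of $i$ take $\Oh(n)$ productions. With $\Oh(n)$ productions we derive the zero rectangles of width $\Delta/64$ whose heights are $xu$ and $xnu$ for $x\in[1\dd n]$, or $\phi H/2$ and $\Delta-\phi H/2-Ru$ for $\phi\in[0\dd3]$. Since $R\le n^2$, every padding of a track is a concatenation of $\Oh(1)$ of them. So each wall takes $\Oh(1)$ further productions. Adding transposed copies of all nonterminals doubles the size. The staircases and the grid then take $\Oh(k^2K+n)$ productions.
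\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The idea is that a short path to a target has to jump over many layers. Each jump cuts through a wall and exposes $\mu$ probes in each of several tracks. The offsets and the primes guarantee that these probes are mostly different.

Let $\G'$ be a 2D SLP of depth at most $d$ deriving $T$. Fix a staircase, and consider the path from the root to its target. For a node $v$ on this path, let $\up(v)$ be the number of rows of its box above the target, and let $\lft(v)$ be the number of its columns to the left of the target. The value $\dist(v)=\min\{\up(v),\lft(v)\}$ does not increase along the path. It starts at $K\Delta$ or more and ends at $0$.

Call a layer $i\ge3$ \emph{skipped} if no node on the path has $\dist(v)\in[(i-2)\Delta\dd i\Delta)$. Each of the at most $d+1$ nodes rules out at most two layers, so at least $K-2-2(d+1)\ge K/2$ layers are skipped. For a skipped layer $i$, there are consecutive nodes $v,v'$ on the path with $\dist(v)\ge i\Delta$ and $\dist(v')<(i-2)\Delta$. The layer is skipped \emph{from above} if $\up(v')<(i-2)\Delta$, and \emph{from the left} otherwise.

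Over all staircases, at least $g/8$ layers are skipped. Every staircase is symmetric, so transposing $\G'$ gives a grammar for a string containing the same staircases, with the two kinds of skipping exchanged. We may thus assume that at least $g/16$ layers are skipped from above.

Define the \emph{level} of the probe at row $y$ of a block to be $\lfloor y/u\rfloor$.

\begin{claim}\label{clm:skip}
If a layer with prime $q$ and offsets $o_1,\dots,o_{16}$ is skipped from above, then there is an integer $\lambda$ such that $\G'$ exposes a probe of the block of this layer at every level
\[
\lambda-o_c-xq,\qquad c\in[1\dd16],\quad x\in[0\dd\mu).
\]
\end{claim}

\begin{proof}
Let $i$ be the layer, and let $v,v'$ be as above. Since $\up(v')<\up(v)$, the production of $v$ is a vertical concatenation and $v'$ is the lower child. Let $v''$ be the upper child. It has more than $2\Delta$ rows, and it spans all columns of $V_i$ because $\lft(v)\ge i\Delta$. The target lies in row $(i-1)\Delta$ of $V_i$. So the last row of $v''$ is row $y=(i-1)\Delta-\up(v')-1$ of $V_i$, and $y\in[\Delta\dd(i-1)\Delta)$.

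Choose $\phi\in[0\dd3]$ such that $y'=(y-\phi H/2)\bmod\Delta$ lies in $[H/2\dd H)$. In track $(\phi,c)$, row $y$ is row $y'-o_cu$ of a tile. In copy $x$ of the block within this tile, it is row $y'-o_cu-xqu$. This number lies in $[H/8\dd H)\subseteq[2u\dd H)$, so $v''$ exposes the probe at this row. The claim holds with $\lambda=\lfloor y'/u\rfloor$.
\end{proof}

Fix a block, and let $a\le J$ be the number of layers that use it and are skipped from above. Consider a run with prime $q$ that contains $a_q$ of these layers. By Claim~\ref{clm:skip} and Lemma~\ref{lem:offsets}, it gives $a_q$ arithmetic progressions of exposed levels, each with $\mu$ terms and difference $q$, that lie in different residue classes modulo $q$. Altogether we have $a$ progressions. Those with the same prime are disjoint. Two with different primes $q,q'$ have at most $\mu/\Gamma+1$ common terms, since these are congruent modulo $qq'$. The number of exposed levels of the block is therefore at least
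\[
a\mu-\frac{a^2}{2}\left(\frac\mu\Gamma+1\right)\ge a\mu\left(1-\frac{J}{2\Gamma}-\frac{J}{2\mu}\right)\ge\frac{a\mu}{2}.
\]
Keep the levels of the more frequent parity, and take one exposed probe at each of them. These are at least $a\mu/4$ pairwise disjoint probes. Summing over the blocks gives at least $g\mu/64$ probes. By Lemma~\ref{lem:probe}, the size of $\G'$ is
\[
\Omega(g\mu J)=\Omega(gH/\omega)=\Omega\bigl(N\sqrt{g/d}\cdot t\beta/n\bigr).\qedhere
\]
\end{proof}

It remains to combine the two bounds.

\begin{proof}[Proof of Theorems~\ref{thm:ratio} and~\ref{thm:tradeoff}]
Let $C_0$ be an absolute constant that exceeds the constant in the depth bound of Theorem~\ref{thm:upper}(a) and the constant in the bound $\opt(T)=\Oh(g)$ of Theorem~\ref{thm:lower}. Take $C$ sufficiently large compared with $C_0$. Theorem~\ref{thm:tradeoff} follows from Theorem~\ref{thm:upper}(a) applied with $\lfloor d/C_0\rfloor$ in place of $d$, and from Theorem~\ref{thm:lower} applied with $\lfloor g/C_0\rfloor$ and $\epsilon/2$ in place of $g$ and $\epsilon$.

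The lower bound of Theorem~\ref{thm:ratio} is the bound on $f_2$ for $d=c\log N$ and $g=Cd$. For the upper bound, let $g=\opt(T)\ge2\log N$. If $g\le N^{3/2}$, then Theorem~\ref{thm:upper}(a) with $d=n$ and $\epsilon=1/2$ bounds the ratio by
\[
\Oh\left(\frac{N}{\log^{3/2}N}\cdot\frac{\log g}{\sqrt g}\right)=\Oh\left(\frac{N\log\log N}{\log^2N}\right).
\]
If $g>N^{3/2}$, then the trivial balanced grammar of size $\Oh(N^2)$ gives ratio $\Oh(\sqrt N)$.
\end{proof}

\end{document}
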